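\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*),leftmargin=*}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
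\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm{U}}
\DeclareMathOperator{\Ch}{CH}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\title[Hecke operators on RZ spaces]{Hecke operators on Rapoport--Zink spaces at hyperspecial and at Iwahori level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an action of the spherical Hecke algebra on the rational K-groups with supports of Rapoport--Zink spaces of Hodge type with hyperspecial level. The underlying cycles are determined by the classical Hecke correspondences. Then we show that the intertwining correspondences of Li--Rapoport--Zhang on unitary Rapoport--Zink spaces of signature $(1,n-1)$ do not define an action of the Iwahori Hecke algebra when $n\geq 5$, whichever integral structure they are given. We decide, for each defining relation of this algebra, whether it holds to leading order. The braid relations of length three all fail, and are replaced by braid relations of length six.
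\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic fundamental lemma (AFL) of W.~Zhang \cite{Zha12} expresses an intersection number on a unitary Rapoport--Zink space (RZ space) as the derivative of an orbital integral. It is now a theorem, cf.~\cite{Zha21,MZ,ZZha}. Li, Rapoport and Zhang \cite{LRZ} conjectured that it persists for arbitrary spherical Hecke functions, in the form
\begin{equation}\label{afl}
2\langle g\Delta,\BT_\varphi(\Delta)\rangle\cdot\log q=-\omega(\gamma)\,\partial\mathrm{Orb}(\gamma,\varphi').
\end{equation}
Howard \cite{How} proposed a similar extension of the Kudla--Rapoport formula. Statements of this kind presuppose an operator $\BT_\varphi$ on an integral model, where Hecke correspondences are in general neither finite nor flat.

In \cite{LRZ} the operators are built from \emph{intertwining correspondences}, that is, from pull-back and push-forward between RZ spaces of different parahoric levels. This uses the regularity of these spaces, a special feature of signature $(1,n-1)$. The introduction of \cite{LRZ} raises two problems about the scope of the theory. The first is to define Hecke operators on other RZ spaces and on integral models of Shimura varieties, and to relate them to the classical correspondences in the generic fiber. The second is to use the intertwining correspondences to define $\BT_\varphi$ for $\varphi$ in the Iwahori Hecke algebra. In this paper we solve the first problem for all data of Hodge type with hyperspecial level, and we show that the second has a negative answer.

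\begin{theorem}\label{thmA}
Let $p>2$. Let $\CS$ be the integral canonical model of a Shimura variety of Hodge type of dimension $d$, with hyperspecial level at $p$, and let $\CH$ be the spherical Hecke algebra at $p$ with coefficients in $\BZ$.
\begin{enumerate}
\item The classical correspondence of $\varphi\in\CH$ extends uniquely to a cycle class $\CT_\varphi$ of dimension $d+1$ on the space of tensor preserving $p$-isogenies over $\CS$. These classes satisfy $\CT_\varphi\circ\CT_{\varphi'}=\CT_{\varphi*\varphi'}$.
\item Let $\CM$ be the RZ space attached to a point of $\CS(\overline{\BF}_p)$, basic or not. The classes $\CT_\varphi$ induce operators $\BT_\varphi$ on the rational K-groups with supports of $\CM$. They are additive in $\varphi$, and satisfy $\BT_{\mathbf 1}=\mathrm{id}$ and $\BT_\varphi\circ\BT_{\varphi'}=\BT_{\varphi*\varphi'}$.
\end{enumerate}
\end{theorem}

The precise statements are in \S\ref{s:hyp}. They cover unitary groups of any signature, symplectic groups and spinor groups. The last case is of particular interest. As pointed out in \cite{LRZ}, the full Hecke algebra is indispensable for orthogonal groups, and a relative trace formula for these groups is now available \cite{MW}.

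We turn to the Iwahori level. Let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, $p>2$, and let $q$ be the residue cardinality of $F_0$. Let $W$ be a hermitian space of dimension $n$, split or not, and let $\Sigma$ be the set of types of its vertex lattices. We assume $\#\Sigma\geq 2$. Each non-empty $I\subset\Sigma$ defines a parahoric subgroup $K_I$ of $\RU(W)$ and an RZ space $\CN^I$ of signature $(1,n-1)$. We write $\CN=\CN^\Sigma$. The Iwahori Hecke algebra is generated by the elements $T_t=\mathbf 1_{K_{\Sigma\setminus\{t\}}}-\mathbf 1_{K_\Sigma}$, $t\in\Sigma$, subject to the quadratic relations $(T_t+1)(T_t-q_t)=0$ and the braid relations. The intertwining correspondences attach to $T_t$ the operator
\begin{equation}\label{defT}
\BT_t=\pi_t^*\pi_{t,*}-1,\qquad \pi_t\colon\CN\longrightarrow\CN^{\Sigma\setminus\{t\}} .
\end{equation}

There is one braid relation for each pair $s\neq t$ such that $J=\Sigma\setminus\{s,t\}$ is non-empty. If $|s-t|>2$, it says that $T_s$ and $T_t$ commute. If $|s-t|=2$, the reductive quotient of $K_J$ has a factor $\RU_4(\BF_q)$, $\GL_3(\BF_{q^2})$ or $\RU_5(\BF_q)$, which we call the \emph{kind} of the pair. The relation then has length $4$, $3$, $4$, respectively. We say that a relation among the $\BT_t$ holds \emph{to leading order} if, over every complete local ring of the base, it holds up to correspondences of dimension less than $n=\dim\CN$, cf.~Definition~\ref{def:lead}.

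\begin{theorem}\label{thmB}
The operators \eqref{defT} have the following properties.
\begin{enumerate}
\item The quadratic relations, the commutation relations and the braid relations of kind $\RU_4$ hold to leading order.
\item For a pair of kind $\GL_3$, the relation $(\BT_s\BT_t)^3=(\BT_t\BT_s)^3$ holds to leading order.
\item For every pair of kind $\GL_3$ or $\RU_5$, there is a fiber $\Phi$ of $\CN\to\CN^J$ such that the braid relation fails on $K^\Phi(\CN)_\BQ$, and even on its graded piece of dimension two.
\end{enumerate}
\end{theorem}

In particular, all defining relations hold to leading order if and only if $n\leq 4$. If $n\geq 6$ is even and $W$ contains a self-dual lattice, the $\BT_t$ satisfy instead the relations of the Hecke algebra of a Coxeter group which is not affine. Its graph has the labels $4,6,\dots,6,4$ in place of $4,3,\dots,3,4$.

One might blame the failure on the definition \eqref{defT}, which equips $\CN\times_{\CN^{\Sigma\setminus\{t\}}}\CN$ with its derived structure sheaf. By a \emph{lift} of type $t$ we mean any rational combination $\kappa_t$ of coherent sheaves on this fiber product which has rank one on the generic fiber. The classical structure sheaf and that of the flat closure are examples, and one may add any class supported on the special fiber. A lift defines the operator $z\mapsto p_{2,*}(\kappa_t\otimes p_1^*z)-z$.

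\begin{theorem}\label{thmC}
Let $n\geq 5$. There is no choice of lifts $(\kappa_t)_{t\in\Sigma}$ whose operators satisfy the defining relations of the Iwahori Hecke algebra on the rational K-groups with supports of $\CN$.
\end{theorem}

Theorem~\ref{thmA} rests on a dimension count. At hyperspecial level, the special fiber of the space of isogenies is too small to carry a cycle of dimension $d+1$. At Iwahori level this is false, and we have to look at the excess components. The fibers of the transition maps are varieties of isotropic flags for a Frobenius-sesquilinear form of corank at most one. When the form has a two-sided kernel, the fiber contains a large projective space. For a pair of kind $\GL_3$, this produces a surface which is pulled back along one of $\pi_s,\pi_t$ and contracted by the other. Its class is a common eigenvector of $\BT_s$ and $\BT_t$ with eigenvalues $q^2$ and $-1$, which a braid relation of odd length forbids. For a pair of kind $\RU_5$ such eigenvalues are allowed, and the argument is more delicate.

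We now place these results in the literature. The idea of deducing Hecke relations from a dimension bound is that of Yun and Zhang \cite[\S5]{YZ}, for shtukas of rank two. Spaces of $p$-isogenies go back to Faltings--Chai \cite{FC}; for Hodge type see \cite{Lee,Mad}. The dimension of their special fibers is familiar from work on the congruence relation and from Xiao--Zhu \cite{XZ}, and we read it off from the formulas of Hamacher \cite{Ham} and Zhu \cite{Zhu}. Our contribution in Theorem~\ref{thmA} is its use in mixed characteristic and the passage to K-groups of RZ spaces. Integral Hecke operators on coherent cohomology, a different problem, are studied in \cite{FP}. When the correspondences are finite and flat, all relations follow from the generic fiber, as in Li--Mihatsch \cite{LM}; see also Yoshida \cite{Yos} for the resulting actions on semi-stable reductions. The fibers of the maps $\CN^I\to\CN^J$ are studied by G\"ortz--He--Rapoport \cite{GHR}, and the spaces $\CN^I$ in \cite{CHLZ,Mul}. The forms which occur here are the $q$-bic forms of Cheng \cite{Che}.

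Our results concern the operator on the left hand side of \eqref{afl}. We do not prove \eqref{afl} itself. Nor do we prove the commutativity conjecture of \cite[\S5.5]{LRZ} as stated there, since our operators are normalized differently, cf.~Remark~\ref{rem:LRZ}. Finally, Theorem~\ref{thmC} says nothing about correspondences with a larger support than the natural one.

The paper is organized as follows. In \S\ref{s:hyp} we prove Theorem~\ref{thmA}. In \S\ref{s:par} we describe the fibers of the transition maps between unitary RZ spaces. In \S\ref{s:hold} we prove the relations that hold, and in \S\ref{s:fail} we disprove the others. The appendix collects the intersection theory that we use.

\section{Notations}

Let $p>2$ and $k=\overline{\BF}_p$, and let $\breve\BZ_p$ be the ring of Witt vectors of $k$. We denote by $K'(Z)$ the Grothendieck group of coherent sheaves on $Z$, and by $\Ch_j(Z)$ the Chow group of cycles of dimension $j$. For a regular scheme or formal scheme $X$ and a closed (formal) subscheme $A$, we denote by $K^A(X)$ the Grothendieck group of perfect complexes whose cohomology sheaves are locally killed by a power of the ideal of $A$. All K-groups are tensored with $\BQ$, and so are all Chow groups in \S\S\ref{s:par}--\ref{s:fail}. Functors on K-groups are derived. A flat $\breve\BZ_p$-scheme of finite type with generic fiber of dimension $e$ is given the dimension $e+1$.

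From \S\ref{s:par} on, $F/F_0$ and $q$ are as in the introduction, $\varpi$ is a uniformizer of $F_0$, and $\breve F$ is the completion of the maximal unramified extension of $F$.

\section{Hecke operators at hyperspecial level}\label{s:hyp}

In this section we prove Theorem~\ref{thmA}.

\subsection{Isogenies}
Let $G$ be the group of a Shimura datum of Hodge type, and let $K=K_pK^p$, with $K_p$ hyperspecial and $K^p$ sufficiently small. Let $\CS$ be the integral canonical model \cite{Kis10}, base changed to $\breve\BZ_p$. It is smooth and quasi-projective of relative dimension $d$, and finite over a Siegel moduli scheme. Let $\CA$ be the resulting abelian scheme over $\CS$, up to prime-to-$p$ isogeny. In the generic fiber, its $p$-adic Tate module carries tensors which cut out $G$. For $x\in\CS(k)$, the crystalline comparison isomorphism at a lift of $x$ transports them to the Dieudonn\'e module of $\CA_x$. These crystalline tensors do not depend on the lift \cite[\S1.3]{Kis17}.

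Let $\Isog$ classify triples $(x,y,f)$, where $x,y$ are points of $\CS$ and $f\colon\CA_x\dashrightarrow\CA_y$ is a quasi-isogeny which respects the Siegel level structure, and the polarization up to a scalar. It is the union of the closed subschemes $\Isog_r$ on which $p^rf$ and $p^rf^{-1}$ are isogenies. These are finite over $\CS\times\CS$ and projective over either factor, by the Siegel case \cite[Ch.~VII]{FC}. We write $p_1,p_2$ for the projections, and $c\colon\Isog\times_\CS\Isog\to\Isog$ for composition.

For $g\in G(\BQ_p)$, the Shimura variety of level $K\cap gKg^{-1}$ has a finite map to the generic fiber of $\Isog$. The push-forward of its fundamental cycle is the classical Hecke correspondence of $\mathbf 1_{K_pgK_p}$. By linearity we obtain cycles $T_\varphi$, $\varphi\in\CH$, and $T_\varphi\circ T_{\varphi'}=T_{\varphi*\varphi'}$.

\begin{definition}
A reduced closed subscheme $Z$ of some $\Isog_r$ is \emph{tensor preserving} if its generic fiber lies in the union of the supports of the $T_\varphi$, and if $f$ respects the crystalline tensors for all $(x,y,f)\in Z(k)$.
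\end{definition}

This property is stable under finite unions, and under the composition $Z\circ Z'=c(Z'\times_\CS Z)$. The closure of the support of $T_\varphi$ is tensor preserving. Indeed, it is flat over $\breve\BZ_p$, so each of its $k$-points lifts to the ring of integers of a finite extension. There $f$ respects the \'etale tensors, and the comparison isomorphism is functorial.

\begin{proposition}\label{prop:dim}
The special fiber of a tensor preserving $Z$ has dimension at most $d$.
\end{proposition}

\begin{proof}
Let $\mu$ be the cocharacter of the Shimura datum and $\rho$ the half sum of the positive roots, so that $d=\langle2\rho,\mu\rangle$. Let $x\in\CS(k)$ lie in the Newton stratum $\CS^b$, with Newton point $\nu_b$ and defect $\mathrm{def}(b)$. The fiber $Z_x$ of $p_1$ maps to the RZ space of the $p$-divisible group $\CA_x[p^\infty]$. This map is quasi-finite, because the image of $(x,y,f)$ determines $f$ and the image of $y$ in the Siegel moduli scheme. As $f$ respects the crystalline tensors, the image of $Z_x(k)$ lies in the affine Deligne--Lusztig variety $X_\mu(b)$ of $G$, which is a closed subscheme of the perfection of that RZ space \cite[\S3.2]{Zhu}. By \cite[Thm.~3.1]{Zhu} and \cite{Ham},
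\[
\dim X_\mu(b)=\langle\rho,\mu-\nu_b\rangle-\tfrac12\mathrm{def}(b),\qquad
\dim\CS^b=\langle\rho,\mu+\nu_b\rangle-\tfrac12\mathrm{def}(b).
\]
Hence the part of $Z$ over $\CS^b$ has dimension at most $d-\mathrm{def}(b)\leq d$. There are only finitely many Newton strata.
\end{proof}

\subsection{The cycles $\CT_\varphi$}\label{ss:cycles}
Let $Z,Z'$ be tensor preserving. The diagonal $\delta$ of $\CS$ is a regular embedding. Using exterior products over $\breve\BZ_p$ \cite[\S20.2]{Ful}, we define
\[
\Ch_{d+1}(Z)\times\Ch_{d+1}(Z')\longrightarrow\Ch_{d+1}(Z\circ Z'),\qquad
\xi\circ\xi'=c_*\delta^!(\xi'\times\xi).
\]
On the generic fiber this is the usual composition of finite \'etale correspondences.

By Proposition~\ref{prop:dim}, a tensor preserving $Z$ has dimension at most $d+1$, and its components of dimension $d+1$ are flat over $\breve\BZ_p$. The group $\Ch_{d+1}(Z)$ is free on these components. So restriction to the generic fiber is an isomorphism
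\[
\Ch_{d+1}(Z)\xrightarrow{\ \sim\ }\Ch_d(Z[1/p]).
\]
Thus $T_\varphi$ has exactly one extension $\CT_\varphi$, namely its closure. The classes $\CT_\varphi\circ\CT_{\varphi'}$ and $\CT_{\varphi*\varphi'}$ both extend $T_{\varphi*\varphi'}$, so they are equal. This proves Theorem~\ref{thmA}(i).

\subsection{Operators on RZ spaces}
Fix $x_0\in\CS(k)$. Consider the functor which sends a $\breve\BZ_p$-algebra $R$ in which $p$ is nilpotent to the set of pairs $(y,f)$, with $y\in\CS(R)$ and $(x_0,y,f)\in\Isog(R/p)$. It is the fiber product of $\CS$ with the Siegel RZ space. By Howard--Pappas \cite[\S3.2]{HP}, the RZ space $\CM$ of $x_0$ is the open and closed formal subscheme on which $f$ respects the crystalline tensors. It is formally smooth, and the map $\Theta\colon\CM\to\CS$ induces isomorphisms of complete local rings. In particular $\Theta$ is flat.

Let $Z$ be tensor preserving. Composition of quasi-isogenies identifies $\CM\times_{\CS,p_1}Z$ with $Z\times_{p_2,\CS}\CM$. We call this formal scheme $\CZ$. It is flat over $Z$, finite over $\CM\times\CM$, and projective over both factors. For a closed formal subscheme $A$ of $\CM$, put $Z(A)=p_2(p_1^{-1}(A))$. A class $\kappa\in K'(Z)$ defines an operator
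\begin{equation}\label{FM}
K^A(\CM)\longrightarrow K^{Z(A)}(\CM),\qquad z\longmapsto p_{2,*}(\Theta^*\kappa\otimes p_1^*z).
\end{equation}
This is the integral transform whose kernel is the direct image of $\Theta^*\kappa$ on $\CM\times\CM$. Since $\CM$ is flat over $\breve\BZ_p$, such transforms compose by convolution of their kernels. Since $\Theta$ is flat, $\Theta^*$ commutes with convolution. Hence the composite of the operators of $\kappa$ and $\kappa'$ is the operator of $\kappa\circ\kappa':=c_*(\kappa'\otimes_{\CO_\CS}\kappa)$.

Now let $Z$ be the support of $\CT_\varphi$, and let $\tau\colon K'(Z)\to\Ch_*(Z)_\BQ$ be the Riemann--Roch isomorphism. We define $\BT_\varphi$ to be the operator \eqref{FM} of
\[
\kappa_\varphi=\tau^{-1}\bigl(\td(p_2^*T_\CS)\cap\CT_\varphi\bigr),
\]
where $T_\CS$ is the relative tangent bundle. Then $\kappa_\varphi$ is additive in $\varphi$, and $\kappa_{\mathbf 1}$ is the structure sheaf of the diagonal. In Lemma~\ref{lem:RR}, the inverse Todd class cancels the Todd class in $\kappa_{\varphi'}$. We obtain
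\[
\tau(\kappa_\varphi\circ\kappa_{\varphi'})=\td(p_2^*T_\CS)\cap(\CT_\varphi\circ\CT_{\varphi'})=\tau(\kappa_{\varphi*\varphi'}).
\]
Therefore $\BT_\varphi\circ\BT_{\varphi'}=\BT_{\varphi*\varphi'}$ as maps $K^A(\CM)\to K^{Z(Z'(A))}(\CM)$, where $Z'$ is the support of $\CT_{\varphi'}$. This proves Theorem~\ref{thmA}(ii).

\begin{remark}\label{rem:LRZ}
Any kernel with tensor preserving support and generic cycle $T_\varphi$ differs from $\kappa_\varphi$ by a class supported in dimension at most $d$. This applies to closures, to derived fiber products, and to composites of intertwining correspondences which start and end at hyperspecial level. The conjecture of \cite[\S5.5]{LRZ} also involves the terms of smaller dimension, which we do not consider.
\end{remark}

\section{Unitary RZ spaces at parahoric level}\label{s:par}

In this section we fix the set-up for Theorems~\ref{thmB} and~\ref{thmC}, and we describe the fibers of the transition maps.

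\subsection{Levels and gaps}
Let $\epsilon\in\{0,1\}$ be the parity of the valuation of $\det W$. Then $\Sigma=\{0\leq t\leq n\mid t\equiv\epsilon\bmod 2\}$. Fix a complete increasing chain of lattices $(\Lambda_i)_{i\in\BZ}$ in $W$ with $\Lambda_{i+n}=\varpi^{-1}\Lambda_i$ and $\Lambda_i^\vee=\Lambda_{\epsilon-i}$. The map $t\mapsto(\epsilon-t)/2$ identifies $\Sigma$ with the set of orbits in $\BZ$ of the group generated by $i\mapsto i+n$ and $i\mapsto\epsilon-i$. A \emph{level} is a non-empty subset $I\subset\Sigma$. We also view it as a union of orbits in $\BZ$, and $K_I$ is the stabilizer of $(\Lambda_i)_{i\in I}$.

A \emph{gap} of $I$ is an interval $\gamma=[a,b]$ between consecutive elements of $I$, taken up to translation by $n\BZ$. Its \emph{length} is $m=b-a$, and its \emph{mirror} is $\gamma^*=[\epsilon-b,\epsilon-a]$. We call $\gamma$ \emph{unitary} if $\gamma^*=\gamma$, and \emph{linear} otherwise. The reductive quotient of $K_I$ has a factor $\RU_m(\BF_q)$ for each unitary gap, and a factor $\GL_m(\BF_{q^2})$ for each pair $\{\gamma,\gamma^*\}$ of linear gaps.

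Removing one type $t$ from $\Sigma$ opens a unitary gap of length $2$, a pair of linear gaps of length $2$, or a unitary gap of length $3$. Accordingly $q_t$ equals $q$, $q^2$ or $q^3$. Removing two adjacent types opens a unitary gap of length $4$, a pair of linear gaps of length $3$, or a unitary gap of length $5$. These are the kinds $\RU_4$, $\GL_3$ and $\RU_5$.

\subsection{The RZ spaces $\CN^I$}\label{ss:local}
The formal scheme $\CN^I$ over $O_{\breve F}$ classifies framed, polarized, periodic chains $(X_i)_{i\in I}$ of strict $\varpi$-divisible $O_{F_0}$-modules with an $O_F$-action of signature $(1,n-1)$, in the basic isogeny class. The isogeny $X_i\to X_j$ has degree $q^{2(j-i)}$, and $X_{\epsilon-i}$ is dual to $X_i$; cf.~\cite[Ch.~3]{RZ96}, \cite[\S5]{LRZ}, \cite[\S3.1]{CHLZ}. Let $\CL_i$ be the summand of rank one of $\mathrm{Lie}\,X_i$. For a gap $\gamma=[a,b]$, let $Y_\gamma$ be the zero locus of $\CL_a\to\CL_b$. The local model is that of the Drinfeld case \cite[Ch.~3]{RZ96}, \cite{Go}. Hence $\CN^I$ is regular of dimension $n$, and
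\begin{equation}\label{snc}
\operatorname{div}(\varpi)=\sum\nolimits_\gamma Y_\gamma\quad\text{is a divisor with strict normal crossings.}
\end{equation}
More precisely, the intersection of $j$ distinct $Y_\gamma$ is regular of codimension $j$.

We work over complete local rings. Let $J$ be a level, let $x\in\CN^J(k)$, and let $R$ be the complete local ring at $x$. The universal chain is defined over $N^J:=\Spec R$. For $I\supset J$, its refinements are given by finite flat subgroup schemes, and are parametrized by a projective $R$-scheme $N^I$ whose completion is $\CN^I\times_{\CN^J}\Spf R$. The scheme $N^I$ is regular of dimension $n$, and satisfies \eqref{snc}. Over $R[1/\varpi]$ it is finite \'etale with fiber $K_J/K_I$, the set of refinements of the chain of Tate modules. In particular, the transition maps are surjective. If $\Phi^I$ is the closed fiber of $N^I$, then
\[
K^{\Phi^I}(\CN^I)=K'(\Phi^I)=K^{\Phi^I}(N^I),
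\]
compatibly with pull-back and push-forward.

\subsection{The fibers}
A \emph{form} on a pair of vector spaces is a pairing which is linear in the first and $q$-linear in the second variable.

\begin{lemma}\label{lem:fib}
Let $y$ be a point of $N^J$ with values in an algebraically closed field $\Omega$ of characteristic $p$. To each gap $\gamma=[a,b]$ of $J$, of length $m$, there are attached an $\Omega$-vector space $E_\gamma$ of dimension $m$ and a form $\beta_\gamma$ on $E_\gamma\times E_{\gamma^*}$, with the following properties. Write $E,\wt E,\beta,\wt\beta$ for $E_\gamma,E_{\gamma^*},\beta_\gamma,\beta_{\gamma^*}$. For subspaces $U\subset E$ and $\wt U\subset\wt E$, write $U\perp\wt U$ if $\beta(U,\wt U)=0$ and $\wt\beta(\wt U,U)=0$.
\begin{enumerate}
\item The form $\beta$ has corank at most one. It is degenerate if and only if $y\in Y_\gamma$.
\item Let $I$ be obtained from $J$ by subdividing $\gamma$ at the points $a+j$, for $j$ in a given set, and subdividing $\gamma^*$ accordingly. Up to perfection, the fiber of $N^I$ over $y$ is the variety of pairs of flags $(E_j)_j$ in $E$ and $(\wt E_{m-j})_j$ in $\wt E$, indexed by dimension, such that $E_j\perp\wt E_{m-j}$. If $\gamma$ is unitary, the two flags are required to coincide.
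\item The spaces and forms attached to a point of this fiber are the successive quotients of its flags, with the induced forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\CO$ be the ring of Witt vectors of $\Omega$ relative to $O_{F_0}$. Let $M_i=M_{i,0}\oplus M_{i,1}$ be the covariant relative Dieudonn\'e module of $X_i$, graded by the $O_F$-action, with Verschiebung $\mathbf V$. Put $B_i=\mathbf VM_{i,1}$ and $B_i'=M_{i,0}$, so that $\CL_i=B'_i/B_i$. The polarization gives perfect pairings $\langle\ ,\ \rangle$ between $M_{i,0}$ and $M_{\epsilon-i,1}$. Put $\{e,e'\}=\langle e,\mathbf V^{-1}e'\rangle$. Then
\[
B'_i=\bigl\{e\mid\{e,B_{\epsilon-i}\}\subset\CO\bigr\}.
\]
So the chain $(B_i)$ determines $(M_i)$. A periodic chain $(B_i)$ with the correct volumes comes from a chain of Dieudonn\'e modules of signature $(1,n-1)$ if and only if $B_i\subset B'_i$ for all $i$. Indeed, this inclusion is then of colength one, and the conditions on $\mathbf VM_{i,0}$ follow from it by duality.

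Put $E_\gamma=B_b/B_a$, and let $\beta_\gamma$ be induced by $\varpi\{\ ,\ \}$. Its left kernel is $(B_b\cap B'_a)/B_a\subset B'_a/B_a$. This has dimension at most one, and it is non-zero if and only if $B'_a\subset B_b$, that is, if and only if $\CL_a\to\CL_b$ vanishes. This proves (i).

For a refinement, put $E_j=B_{a+j}/B_a$ and $\wt E_{m-j}=B_{\epsilon-a-j}/B_{\epsilon-b}$. The conditions $B_i\subset B'_i$ for $i=a+j$ and $i=\epsilon-a-j$ say that $E_j\perp\wt E_{m-j}$. This gives (iii), and (ii) on points. The flag $(B'_{a+j}/B'_a)_j$ can be read off from the chain of de Rham realizations of the $X_i$, which is locally a standard chain of vector bundles \cite[Ch.~3]{RZ96}. It therefore defines a morphism from the fiber to a flag variety, and likewise for $\gamma^*$. Together these morphisms are injective, hence a universal homeomorphism onto their image. Finally, the flags of the $B_i$ differ from those of the $B'_i$ by duality and a Frobenius twist.
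\end{proof}

Perfection changes neither dimensions nor rational Chow groups, and we suppress it. We call a line $r\subset E$ \emph{radical} if $r\perp\wt E$. By (i) there is at most one radical line. Define
\[
f,g\colon E\longrightarrow\wt E^\vee,\qquad f(e)=\beta(e,\cdot)^{1/q},\quad g(e)=\wt\beta(\cdot,e).
\]
These maps are $q^{-1}$-linear and $q$-linear, respectively, and $U\perp\wt U$ means that $fU+gU$ annihilates $\wt U$.

\begin{lemma}\label{lem:semi}
Let $f,g\colon V\to V'$ be a $q^{-1}$-linear and a $q$-linear map of finite-dimensional $\Omega$-vector spaces. Assume that one is injective, and that the kernel of the other has dimension at most one. Then $\dim(fL+gL)\leq1$ for only finitely many lines $L\subset V$.
\end{lemma}

\begin{proof}
Say that $f$ is injective; the other case is symmetric. Choose a semi-linear left inverse $f'$ of $f$. For $L$ as in the statement we have $gL\subset fL$. Either $L=\ker g$, or the $q^2$-linear map $f'g$ restricts to a bijection of $L$. In the second case $L$ is spanned by a fixed vector of $f'g$. The fixed vectors form an $\BF_{q^2}$-vector space of dimension at most $\dim V$.
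\end{proof}

\begin{corollary}\label{cor:line}
Consider pairs $(E_1,\wt E_{m-1})$ with $E_1\perp\wt E_{m-1}$. Unless $E_1$ is radical, it determines $\wt E_{m-1}$. If $\beta$ or $\wt\beta$ is non-degenerate, there are only finitely many pairs.\qed
\end{corollary}

\begin{lemma}\label{lem:worst}
For every level $J$ there is a point $x\in\CN^J(k)$ at which every $E_\gamma$ contains a radical line.
\end{lemma}

\begin{proof}
For the framing object, $\{\ ,\ \}$ is, up to a unit, the sesquilinear extension to $\breve F$ of a hermitian space $C$ over $F$, cf.~\cite[\S2]{KR}. The lattice $B_i$ has index $\epsilon+1-2i$ in its dual $B'_{\epsilon-i}$. So the valuation of $\det C$ has the parity of $\epsilon+1$, and $C$ contains a complete periodic chain with $C_i^\vee=C_{\epsilon+1-i}$. The lattices $B_i=C_i\otimes O_{\breve F}$ satisfy $B'_i=B_{i+1}$. They define a point of $\CN$ which lies on all the divisors $Y_{[i,i+1]}$. Let $x$ be its image. By Lemma~\ref{lem:fib}(i) and (iii), the line $B_{a+1}/B_a$ in $E_{[a,b]}$ is radical.
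\end{proof}

\subsection{Relations to leading order}
Let $F_jK'(Z)$ be the subspace spanned by the sheaves with support of dimension at most $j$. A \emph{word} from $I$ to $I'$ is a composite of pull-backs and push-forwards along transition maps between levels containing $J$. Its \emph{kernel} $[w]\in K'(N^I\times_{N^J}N^{I'})$ is obtained from the structure sheaf of the diagonal by performing these operations in the second variable. The word acts by $z\mapsto p_{2,*}([w]\otimes p_1^*z)$. By Lemma~\ref{lem:filt}, its kernel lies in $F_n$.

\begin{definition}\label{def:lead}
Two linear combinations $w,w'$ of words from $I$ to $I'$ agree \emph{to leading order}, written $w\equiv w'$, if $[w]-[w']\in F_{n-1}$ for every $x\in\CN^J(k)$.
\end{definition}

Composing with a transition map on the left, resp.\ on the right, changes a kernel by a pull-back or a push-forward in the second, resp.\ the first, variable. So $\equiv$ is compatible with composition. By Lemma~\ref{lem:filt}(iii), if $w\equiv w'$, then $w$ and $w'$ induce the same map $\Ch_*(\Phi^I)\to\Ch_*(\Phi^{I'})$.

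A word also defines a map from functions on $K_J/K_I$ to functions on $K_J/K_{I'}$. The matrix entries of this map are the ranks of $[w]$ along the components of the generic fiber. By d\'evissage we obtain the following statement.

\begin{lemma}\label{lem:princ}
Suppose that a linear combination $w$ of words is zero on functions. Then, modulo $F_{n-1}$, the class $[w]$ is supported on the components of dimension at least $n$ of the special fiber of $N^I\times_{N^J}N^{I'}$. If there are no such components, then $w\equiv0$.\qed
\end{lemma}

For example, a transition map $\pi$ satisfies $\pi_*\pi^*\equiv\deg\pi$.

\section{The relations that hold}\label{s:hold}

In this section we prove Theorem~\ref{thmB}(i) and (ii).

\subsection{Quadratic and commutation relations}\label{ss:quad}
Put $\sC_t=\pi_t^*\pi_{t,*}=\BT_t+1$. From $\pi_{t,*}\pi_t^*\equiv q_t+1$ we get $\sC_t^2\equiv(q_t+1)\sC_t$. This is the quadratic relation.

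From now on let $J=\Sigma\setminus\{s,t\}$. We write $N=N^\Sigma$ and $N_0=N^J$, and we denote the two intermediate levels by
\[
N\xrightarrow{\ u\ }N_1\xrightarrow{\ \rho_1\ }N_0,\qquad N\xrightarrow{\ v\ }N_2\xrightarrow{\ \rho_2\ }N_0 .
\]
The composite is $\pi$, and the fibers over a point of $N_0$ are $\Phi,\Phi_1,\Phi_2$. We write $\sC_u,\sC_v$ and $q_u,q_v$ for the operators and parameters of the two types, and we put $\alpha=v_*u^*$ and $\alpha^t=u_*v^*$. If $s$ and $t$ are adjacent, let $\gamma=[a,a+m]$ be the gap that they open. We then number the levels so that $N_1$ retains $(E_1,\wt E_{m-1})$ and $N_2$ retains $(E_2,\wt E_{m-2})$.

If $s$ and $t$ are not adjacent, they subdivide different gaps, and $N_1\times_{N_0}N_2=N$. Lemma~\ref{lem:princ} gives $\alpha\equiv\rho_2^*\rho_{1,*}$. Hence $\sC_v\sC_u\equiv\pi^*\pi_*$, and by symmetry $\sC_u\sC_v\equiv\pi^*\pi_*$.

Given the quadratic relations, the braid relation of length four expands to
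\begin{equation}\label{four}
\sC_v\sC_u\sC_v\sC_u-(q_u+q_v)\,\sC_v\sC_u=\sC_u\sC_v\sC_u\sC_v-(q_u+q_v)\,\sC_u\sC_v .
\end{equation}

\subsection{Pairs of kind $\RU_4$}

\begin{proposition}\label{prop:U4}
For a pair of kind $\RU_4$, the relation \eqref{four} holds to leading order.
\end{proposition}

\begin{proof}
The fiber $\Phi_2$ over a point of characteristic $p$ is the variety of planes $E_2\subset E$ with $\beta(E_2,E_2)=0$. We claim that it is finite unless $E$ has a radical line.

The differential of the equations at $E_2$ sends $\psi\in\Hom(E_2,E/E_2)$ to the form $\beta(\psi\,\cdot,\cdot)$ on $E_2$. It is bijective if $E_2$ meets the right kernel of $\beta$ trivially. So such planes are isolated. Now let the right kernel be a line $r$ which is not radical. An isotropic plane containing $r$ lies in the hyperplane $H=\{e\mid\beta(r,e)=0\}$. The form induced on the plane $H/r$ is non-zero, since $\beta$ has rank three. It therefore has finitely many isotropic lines, and the claim follows. If $r$ is radical, the isotropic planes containing $r$ form a plane curve, so that $\dim\Phi_2=1$.

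Consider a point of $N$ at which $E$ has a radical line $r$, and let $j$ be minimal with $r\subset E_j$. Then $E_j\perp E_{5-j}$. So the point lies on $Y_{[a+j-1,a+j]}$ and on $Y_{[a+4-j,a+5-j]}$, which are distinct divisors. Such points therefore lie in a closed subset of dimension at most $n-2$. As $u$ is surjective, the same holds in $N_1$. It follows that the special fiber of $N_1\times_{N_0}N_2$ has dimension at most $n-1$.

The isotropic lines and planes of a hermitian space of dimension four over $\BF_{q^2}$ form a generalized quadrangle. The number of paths of length three from a line to a plane is $q_u+q_v+1$ if they are incident, and $1$ otherwise. By Lemma~\ref{lem:princ},
\[
\alpha\alpha^t\alpha\equiv(q_u+q_v)\alpha+\rho_2^*\rho_{1,*},\qquad
\alpha^t\alpha\alpha^t\equiv(q_u+q_v)\alpha^t+\rho_1^*\rho_{2,*}.
\]
Hence both sides of \eqref{four} agree with $\pi^*\pi_*$ to leading order.
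\end{proof}

\subsection{Pairs of kind $\GL_3$}

\begin{lemma}\label{lem:GL3}
Let the pair be of kind $\GL_3$, and consider the fibers over a geometric point of the special fiber of $N_0$. If $E$ has no radical line, then $\dim\Phi_1\leq1$. If $r\subset E$ is radical, then $P=\{E_1=r\}\subset\Phi_1$ is a projective plane, and
\[
\dim(\Phi_1\setminus P)\leq1,\qquad \dim v(u^{-1}(P))\leq1 .
\]
\end{lemma}

\begin{proof}
If $E_1=r$, then $\wt E_2$ is arbitrary. Otherwise $E_1$ determines $\wt E_2$, and $\dim(fE_1+gE_1)=1$. Lemma~\ref{lem:semi}, applied to a plane in $E$ on which $f$ is injective, shows that these lines $E_1$ lie in a proper closed subset of $\BP(E)$. This proves all assertions but the last.

A point of $v(u^{-1}(P))$ is a pair $(E_2,\wt E_1)$ with $r\subset E_2$ and $E_2\perp\wt E_1$. Both $f$ and $g$ are injective on $E/r$. By Lemma~\ref{lem:semi}, for all but finitely many $E_2/r\in\BP(E/r)$ the space $fE_2+gE_2$ has dimension two, and so determines $\wt E_1$. For the remaining $E_2$ it has dimension one, and $\wt E_1$ varies in a projective line.
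\end{proof}

\begin{proposition}\label{prop:six}
For a pair of kind $\GL_3$,
\begin{equation}\label{six}
\sC_v\sC_u\sC_v\sC_u-q^2\,\sC_v\sC_u\equiv\sC_u\sC_v\sC_u\sC_v-q^2\,\sC_u\sC_v .
\end{equation}
Consequently $(\BT_s\BT_t)^3\equiv(\BT_t\BT_s)^3$.
\end{proposition}

\begin{proof}
Let $\CP\subset N_1$ be the locus where $E_1$ is radical. It is the intersection of the divisors of $[a,a+1]$ and of its mirror, so $\dim\CP\leq n-2$.

Let $Z$ be a component of dimension at least $n$ of the special fiber of $N_1\times_{N_0}N_1$. By Corollary~\ref{cor:line}, $\rho_1$ is finite outside $\rho_1^{-1}(Y_\gamma\cap Y_{\gamma^*})$, and this set has dimension at most $n-2$. It must contain $p_1(Z)$. Hence the fibers of $Z\to p_1(Z)$ have dimension at least two. Lemma~\ref{lem:GL3} gives $p_2(Z)\subset\CP$, and by symmetry $Z\subset\CP\times_{N_0}\CP$.

In the projective plane over $\BF_{q^2}$, two distinct points lie on one line, and each point lies on $q^2+1$ lines. By Lemma~\ref{lem:princ}, the kernel of $\alpha^t\alpha-q^2-\rho_1^*\rho_{1,*}$ is therefore supported on $\CP\times_{N_0}\CP$, modulo $F_{n-1}$. After composing with $\alpha$, it is supported on $\CP\times_{N_0}v(u^{-1}(\CP))$, modulo $F_{n-1}$. By Lemma~\ref{lem:GL3} this scheme has dimension at most $n-1$. Hence
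\[
\alpha\alpha^t\alpha\equiv q^2\alpha+\alpha\rho_1^*\rho_{1,*}\equiv q^2\alpha+(q^2+1)\rho_2^*\rho_{1,*}.
\]
So the left hand side of \eqref{six} agrees with $(q^2+1)\pi^*\pi_*$. Replacing $\gamma$ by $\gamma^*$ interchanges $u$ and $v$, and shows the same for the right hand side.

Let $\mathcal B$ be the $\BQ$-algebra with generators $\sC_u,\sC_v$, subject to the quadratic relations and \eqref{six}. It is spanned by the alternating words of length at most three and one word of length four, so $\dim\mathcal B\leq8$. It maps onto the Hecke algebra $\CH(S_3)$ with parameter $q^2$, which has dimension six. It has two further characters, in which exactly one generator vanishes. Thus
\[
\mathcal B\simeq\CH(S_3)\times\BQ\times\BQ .
\]
The braid relation of length six holds in each factor.
\end{proof}

\section{The relations that fail}\label{s:fail}

In this section we prove Theorem~\ref{thmB}(iii) and Theorem~\ref{thmC}. We keep the notation of \S\ref{ss:quad}. We take for $x\in\CN^J(k)$ the point of Lemma~\ref{lem:worst}, and $\Phi,\Phi_1,\Phi_2$ are now the fibers over $x$. Let $r\subset E$ be the radical line.

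\subsection{Changing the lifts}

\begin{lemma}\label{lem:lift}
Let $\kappa$ be a lift of type $t$. The map $z\mapsto p_{2,*}(\kappa\otimes p_1^*z)$ preserves the filtration of $K'(\Phi)$, and so induces an operator $\sC'_t$ on $\Ch_*(\Phi)$.
\begin{enumerate}
\item If $q_t\neq q^3$, then $\sC'_t=\sC_t$.
\item If $t$ opens a unitary gap $[c,c+3]$, then $\sC'_t-\sC_t$ vanishes on the image of $\pi_t^*$, and its values are supported on $\Phi\cap Y_{[c+1,c+2]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the fibers of $\pi_t$ have dimension at most one, and that $\pi_t$ contracts no divisor outside $Y_{[c+1,c+2]}$. In a unitary gap of length two, a fiber consists of the isotropic lines of a non-zero form, and is finite. In a linear gap of length two, Corollary~\ref{cor:line} shows that the fibers have dimension at most one, and that $\pi_t$ is finite outside a subset of $N$ of codimension two.

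In a unitary gap of length three, the line $E_1$ lies on the plane curve $\beta(e,e)=0$. It determines $E_2$ unless it is radical, and then $E_2$ varies in a projective line. So the fibers have dimension at most one, and they are finite where $\beta$ is non-degenerate. At a point on exactly one of $Y_{[c,c+1]}$ and $Y_{[c+2,c+3]}$, the line $E_1$ is the left, resp.\ right, kernel of $\beta$, and is not radical. Hence $\pi_t$ is generically injective on these two divisors.

It follows that $N\times_{N^{\Sigma\setminus\{t\}}}N$ has dimension $n$. Let $Z$ be a component of dimension $n$ of its special fiber. Then $p_1(Z)$ and $p_2(Z)$ are divisors, and $p_2$ maps the fibers of $Z\to p_1(Z)$ to curves contracted by $\pi_t$. So $p_2(Z)$ is a contracted divisor. Thus $Z$ does not exist in case (i), and $p_2(Z)\subset Y_{[c+1,c+2]}$ in case (ii).

Modulo $F_{n-1}$, the difference of $\kappa$ and the derived structure sheaf is supported on these $Z$. By Lemma~\ref{lem:filt}(iii), this gives all assertions but the vanishing in (ii). For that, note that $p_{2,*}(\kappa\otimes p_1^*\pi_t^*z)=p_{2,*}\kappa\otimes\pi_t^*z$, and that $p_{2,*}\kappa$ has rank $q_t+1$.
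\end{proof}

\subsection{Pairs of kind $\GL_3$}

\begin{proposition}\label{prop:failGL3}
For a pair of kind $\GL_3$, there is a non-zero class $y\in\Ch_2(\Phi)$ with $\sC_uy=(q^2+1)y$ and $\sC_vy=0$. The braid relation fails on $y$, for any choice of lifts.
\end{proposition}

\begin{proof}
Let $P\subset\Phi_1$ be the plane of Lemma~\ref{lem:GL3}, and put $y=u^*[P]$. Then $u_*y=(q^2+1)[P]$. This class is non-zero, as $\Phi_1$ is projective. It also follows that $\sC_uy=(q^2+1)y$. The class $v_*y$ has dimension two and is supported on $v(u^{-1}(P))$, so it vanishes. With $\BT_u=\sC_u-1$ and $\BT_v=\sC_v-1$, we find
\[
\BT_u\BT_v\BT_u\,y=-q^4y,\qquad\BT_v\BT_u\BT_v\,y=q^2y .
\]
By Lemma~\ref{lem:lift}(i), all lifts induce the same operators on $\Ch_2(\Phi)$.
\end{proof}

Applying the proposition also to $\gamma^*$, we see that both extra characters of the algebra $\mathcal B$ occur in $\Ch_2(\Phi)$.

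\subsection{Pairs of kind $\RU_5$}
Here $q_u=q^3$ and $q_v=q^2$. A point of $\Phi$ is a complete flag in $E$ with $E_1\perp E_4$ and $E_2\perp E_3$. We use the divisors
\[
Y'=Y_{[a,a+1]},\qquad Y^\circ=Y_{[a+2,a+3]},\qquad Y''=Y_{[a+4,a+5]},
\]
which are given by $\beta(E_1,E)=0$, by $\beta(E_3,E_3)=0$ and by $\beta(E,E_1)=0$. The divisors $Y',Y''$ are pulled back from $N_1$, where we denote them by the same letters. The divisor $Y^\circ$ is pulled back from $N_2$.

The form on $\bar E=E/r$ is non-degenerate. By Lang's theorem it is isomorphic to $\sum_{i=1}^4x_iy_i^q$. The isotropic lines $L\subset\bar E$ form the Fermat surface. The largest subspace $L^\perp$ with $L\perp L^\perp$ has dimension three if $L$ is defined over $\BF_{q^2}$, and dimension two otherwise. We call the former lines \emph{rational}. There are finitely many rational isotropic lines, and there is at least one. Put
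\[
P=\{E_1=r\}\subset\Phi_1,\qquad D=u^{-1}(P)\subset\Phi,\qquad S=\{r\subset E_2\}\subset\Phi_2 .
\]

\begin{lemma}\label{lem:U5}
\begin{enumerate}
\item $P\simeq\BP^3$, and $\dim(\Phi_1\setminus P)\leq1$.
\item $S$ is an irreducible surface. The map $v\colon D\to S$ is a $\BP^1$-bundle, and $u$ is injective on its fibers.
\item $U=\Phi\setminus(D\cup Y^\circ)$ is non-empty of pure dimension two, and is contained in $v^{-1}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We denote images in $\bar E$ by a bar.

(i) If $E_1=r$, then $E_4$ is any hyperplane containing $r$. If $E_1\neq r$, then $\bar E_1\perp\bar E_4$ forces $\bar E_1$ to be rational, and $E_4$ to be the inverse image of $\bar E_1^\perp$. For a given $\bar E_1$, the line $E_1$ varies in an affine line.

(ii) The variety $S$ consists of the flags $\bar E_2\subset\bar E_3$, of dimensions one and two, with $\bar E_2\perp\bar E_3$. It is locally defined by three equations in a flag variety of dimension five, so all its components have dimension at least two. It maps to the Fermat surface, bijectively away from the rational lines, over which the fibers are projective lines. Hence $S$ is an irreducible surface. A point of $D$ is a point of $S$ together with an arbitrary hyperplane $E_4\supset E_3$.

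(iii) If $r\not\subset E_2$, then $\bar E_2\perp\bar E_3$ forces $\bar E_3=\bar E_2$, and the point lies on $Y^\circ$. So $U\subset v^{-1}(S)$. At a point of $v^{-1}(S)\setminus D$, the line $L=\bar E_1=\bar E_2$ is rational by the proof of (i), and it determines $E_2$ and $E_4$. The subspaces $E_1\subset E_2$ and $E_3/E_2\subset E_4/E_2$ are arbitrary, and vary in $\BP^1\times\BP^1$. The general such flag is not on $Y^\circ$, because the form on $L^\perp/L$ is non-degenerate. So $U$ is a finite disjoint union of dense open subsets of such surfaces.
\end{proof}

Let $h$ be an ample class on $P$. By Lemma~\ref{lem:U5}(i), $\Ch_2(\Phi_1)$ is spanned by $h\cap[P]$. Put
\[
y=u^*(h\cap[P]),\qquad w=v^*[S]\qquad\text{in }\Ch_2(\Phi).
\]

\begin{lemma}\label{lem:nilp}
We have $\sC_vy=c\,w$ with $c>0$, and $\sC_uw=0$.
\end{lemma}

\begin{proof}
The variety $D$ is irreducible of dimension three, and $u_*u^*[P]=(q^3+1)[P]$. So $u^*[P]$ is a positive multiple of $[D]$. As $u^*h$ has positive degree on the fibers of $D\to S$, the class $v_*y$ is a positive multiple of $[S]$. This proves the first assertion.

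For the second, let $\ell(z)=\deg(Y'\cdot Y''\cdot z)$ for $z\in\Ch_2(\Phi_1)$. It suffices to show that $\ell(h\cap[P])\neq0$ and $\ell(u_*w)=0$, since then $u_*w=0$.

Consider $Y'\subset N_1$. It is regular with closed fiber $P$, hence irreducible. On $Y'\setminus Y''$, the line $E_1$ is the left kernel of $\beta$ and determines $E_4$. So $\rho_1$ is generically finite on $Y'$. On $Y'\cap Y''$ its fibers are copies of $\BP^3$. Thus $Y''|_{Y'}$ is a non-zero effective exceptional divisor for the Stein factorization of $Y'\to N_0$. By the negativity lemma (\cite[Lem.~3.39]{KM}; \cite[\S2]{BMP} for excellent schemes), such a divisor has negative degree on some curve in the closed fiber. Since $P\simeq\BP^3$, the class $Y''|_P$ is a negative multiple of $h$. By symmetry so is $Y'|_P$. Hence $\ell(h\cap[P])\neq0$.

Now consider $Y'\cap Y''\subset N$. On it $E_1$ is radical, so $E_4\supset E_3$ can be moved freely. Therefore $v(Y'\cap Y'')$ has dimension at most $n-3$. By the projection formula,
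\[
\ell(u_*w)=\chi\bigl(N,\CO_{Y'\cap Y''}\otimes v^*\CO_S\bigr)=\chi\bigl(N_2,v_*\CO_{Y'\cap Y''}\otimes\CO_S\bigr).
\]
By Lemma~\ref{lem:filt}(iii), the last product lies in $F_{-1}=0$.
\end{proof}

\begin{proposition}\label{prop:failU5}
For a pair of kind $\RU_5$, the relation \eqref{four} fails on $y$, for any choice of lifts.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, the lifts induce operators $\sC_v$ and $\sC'_u=\sC_u+\xi$, where $\xi y=0$ and the values of $\xi$ are supported on $Y^\circ$. By Lemma~\ref{lem:U5}(i), the values of $\sC_u$ on $\Ch_2(\Phi)$ are supported on $D$. So all values of $\sC'_u$ on $\Ch_2(\Phi)$ restrict to zero on $U$. The same then holds for the right hand side of \eqref{four}, applied to $y$.

By Lemma~\ref{lem:nilp}, the left hand side, applied to $y$, equals
\[
(q^3+1)\,c\,\bigl(\sC_v\xi w-(q^3+q^2)w\bigr).
\]
The class $\sC_v\xi w$ is supported on $Y^\circ$, because $Y^\circ$ is pulled back from $N_2$. By Lemma~\ref{lem:U5}(iii), $v^{-1}(S)$ has the expected dimension along $U$. So $w|_U$ is a sum of the components of $U$ with positive multiplicities \cite[\S7.1]{Ful}. These components form a basis of $\Ch_2(U)$. Hence the left hand side restricts to a non-zero class on $U$.
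\end{proof}

\subsection{Proof of Theorems~\ref{thmB} and~\ref{thmC}}
Part (i) of Theorem~\ref{thmB} was proved in \S\ref{ss:quad} and Proposition~\ref{prop:U4}, and part (ii) in Proposition~\ref{prop:six}. A relation which holds on $K'(\Phi)$ also holds on its graded piece $\Ch_2(\Phi)$, where the operators \eqref{defT} satisfy the quadratic relations. So part (iii) follows from Propositions~\ref{prop:failGL3} and~\ref{prop:failU5}.

The same propositions show that, for a pair of kind $\GL_3$ or $\RU_5$, no lifts satisfy both the quadratic relations and the braid relation. Let $n\geq5$, so that $\#\Sigma\geq3$. If $\#\Sigma\geq4$, the second and third elements of $\Sigma$ form a pair of kind $\GL_3$. If $\#\Sigma=3$, then $\Sigma$ contains $1$ or $n-1$, and this type forms a pair of kind $\RU_5$ with its neighbor. This proves Theorem~\ref{thmC}.\qed

\begin{remark}
For the operators \eqref{defT}, the failure is visible in intersection numbers. In the two cases, the difference of the two sides of the braid relation sends $y$ to a non-zero multiple of $u^*[P]$, resp.\ $v^*[S]$. These classes have positive degree against the square of an ample class pulled back from $N_1$, resp.\ $N_2$.
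\end{remark}

\section{Appendix: Filtrations and Riemann--Roch}

In this appendix we record the facts from intersection theory used above. Let $Z$ be quasi-projective over a regular base. By \cite[Ch.~18, \S20.1]{Ful}, there is an isomorphism $\tau\colon K'(Z)\to\Ch_*(Z)_\BQ$. It commutes with projective push-forward, and it sends the structure sheaf of an integral subscheme $V$ to $[V]$ plus terms of smaller dimension. If $\mathcal E$ is a bounded complex of vector bundles on $Z$, exact outside a closed subset, then $\tau(\mathcal E\otimes\kappa)=\ch(\mathcal E)\cap\tau(\kappa)$ on that subset, where $\ch$ is the localized Chern character \cite[Ex.~18.3.12]{Ful}.

\subsection{The filtration by dimension}

\begin{lemma}\label{lem:filt}
Let all schemes be projective over a complete regular local ring. Let $N,N'$ be regular of pure dimension $n$, and let $Z$ be a scheme over $N$.
\begin{enumerate}
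\item $F_jK'(Z)/F_{j-1}K'(Z)=\Ch_j(Z)_\BQ$, compatibly with push-forward.
\item For $\pi\colon N'\to N$, the derived pull-back $K'(Z)\to K'(Z\times_NN')$ preserves $F_j$. On the graded pieces it induces the refined Gysin map.
\item Let $A\subset N$ be closed. If $\kappa\in F_{n-i}K'(Z)$ and $z\in F_jK^A(N)$, then $\kappa\otimes z\in F_{j-i}K'(Z\times_NA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the properties of $\tau$. In (ii), $\pi$ is a local complete intersection morphism of relative dimension zero. Under $\tau$, the pull-back is the refined Gysin map, multiplied by the Todd class of the virtual tangent bundle \cite[\S\S18.1--18.3]{Ful}. For (iii), embed $Z$ in the regular scheme $\BP^e_N$. There $\kappa$ has codimension at least $e+i$, and the pull-back of $z$ has codimension at least $n-j$. By Gillet--Soul\'e \cite[\S5]{GS}, the filtration by codimension on the rational K-groups with supports of a regular scheme is multiplicative.
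\end{proof}

\subsection{Convolution}

\begin{lemma}\label{lem:RR}
Let $\CS$ be smooth and quasi-projective over $\breve\BZ_p$, with diagonal $\delta$, and let $Z,Z'$ be projective over $\CS$. For $\kappa\in K'(Z)$ and $\kappa'\in K'(Z')$, we have on $Z'\times_\CS Z$
\[
\tau(\kappa'\otimes_{\CO_\CS}\kappa)=\td(T_\CS)^{-1}\cap\delta^!\bigl(\tau(\kappa')\times\tau(\kappa)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is the class of a sheaf. Embed $Z$ in $Q=\BP^e_\CS$, and resolve $\kappa$ by a bounded complex $\mathcal E$ of vector bundles on $Q$. Let $\mathrm{pr}\colon\BP^e_{Z'}\to Z'$ be the projection. Then
\begin{align*}
\tau(\kappa)&=\ch(\mathcal E)\cap\td(T_{Q/\CS})\td(T_\CS)\cap[Q],\\
\tau(\kappa'\otimes_{\CO_\CS}\kappa)&=\ch(\mathcal E)\cap\td(T_{Q/\CS})\cap\mathrm{pr}^*\tau(\kappa').
\end{align*}
We have $\mathrm{pr}^*\xi=\delta^!(\xi\times[Q])$ for every cycle $\xi$ on $Z'$. The operation $\delta^!(\xi\times\cdot)$ is composed of flat pull-backs, closed push-forwards and Gysin maps; for vertical $\xi$ one first restricts to the special fiber. The localized Chern character commutes with all of these \cite[\S18.1]{Ful}, and the formula follows.
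\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek. \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}. Publ. Math. IH\'ES 138 (2023).

\bibitem{Che} R.~Cheng. \emph{$q$-bic forms}. arXiv:2301.09929.

\bibitem{CHLZ} S.~Cho, Q.~He, C.-h.~Lee, and Z.~Zhang. \emph{Arithmetic Siegel--Weil formulas for unitary Shimura varieties with Iwahori levels}. arXiv:2611.32570.

\bibitem{FP} N.~Fakhruddin and V.~Pilloni. \emph{Hecke operators and the coherent cohomology of Shimura varieties}. J. Inst. Math. Jussieu 22 (2023), 1--69.

\bibitem{FC} G.~Faltings and C.-L.~Chai. \emph{Degeneration of abelian varieties}. Springer, 1990.

\bibitem{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem{GS} H.~Gillet and C.~Soul\'e. \emph{Intersection theory using Adams operations}. Invent. Math. 90 (1987), 243--277.

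\bibitem{Go} U.~G\"ortz. \emph{On the flatness of models of certain Shimura varieties of PEL-type}. Math. Ann. 321 (2001), 689--727.

\bibitem{GHR} U.~G\"ortz, X.~He, and M.~Rapoport. \emph{Extremal cases of Rapoport--Zink spaces}. J. Inst. Math. Jussieu 21 (2022), 1727--1782.

\bibitem{Ham} P.~Hamacher. \emph{The product structure of Newton strata in the good reduction of Shimura varieties of Hodge type}. J. Algebraic Geom. 28 (2019), 721--749.

\bibitem{How} B.~Howard. \emph{Arithmetic Siegel--Weil for the spherical Hecke algebra}. arXiv:2609.13435.

\bibitem{HP} B.~Howard and G.~Pappas. \emph{Rapoport--Zink spaces for spinor groups}. Compos. Math. 153 (2017), 1050--1118.

\bibitem{Kis10} M.~Kisin. \emph{Integral models for Shimura varieties of abelian type}. J. Amer. Math. Soc. 23 (2010), 967--1012.

\bibitem{Kis17} M.~Kisin. \emph{Mod $p$ points on Shimura varieties of abelian type}. J. Amer. Math. Soc. 30 (2017), 819--914.

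\bibitem{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{KR} S.~Kudla and M.~Rapoport. \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}. Invent. Math. 184 (2011), 629--682.

\bibitem{Lee} S.~Y.~Lee. \emph{Eichler--Shimura relations for Shimura varieties of Hodge type}. arXiv:2006.11745.

\bibitem{LRZ} C.~Li, M.~Rapoport, and W.~Zhang. \emph{Arithmetic Fundamental Lemma for the spherical Hecke algebra}. Manuscripta Math. 175 (2024); arXiv:2305.14465.

\bibitem{LM} Q.~Li and A.~Mihatsch. \emph{On the linear AFL: the non-basic case}. arXiv:2208.10144.

\bibitem{Mad} K.~Madapusi. \emph{Connected components of special cycles on Shimura varieties}. arXiv:2505.02084.

\bibitem{MW} Z.~Mao and C.~Wan. \emph{A relative trace formula for the orthogonal Gan--Gross--Prasad model and the proof of its fundamental lemma}. arXiv:2611.12724.

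\bibitem{MZ} A.~Mihatsch and W.~Zhang. \emph{On the Arithmetic Fundamental Lemma conjecture over a general $p$-adic field}. arXiv:2104.02779.

\bibitem{Mul} J.~Muller. \emph{EKOR and BT stratifications for basic unramified $\mathrm{GU}(1,n-1)$ Rapoport--Zink spaces}. arXiv:2606.31940.

\bibitem{RZ96} M.~Rapoport and Th.~Zink. \emph{Period spaces for $p$-divisible groups}. Annals of Mathematics Studies 141, Princeton University Press, 1996.

\bibitem{XZ} L.~Xiao and X.~Zhu. \emph{Cycles on Shimura varieties via geometric Satake}. arXiv:1707.05700.

\bibitem{Yos} T.~Yoshida. \emph{On the action of algebraic correspondences on weight spectral sequences}. arXiv:1109.2208.

\bibitem{YZ} Z.~Yun and W.~Zhang. \emph{Shtukas and the Taylor expansion of $L$-functions}. Ann. of Math. 186 (2017), 767--911.

\bibitem{Zha12} W.~Zhang. \emph{On arithmetic fundamental lemmas}. Invent. Math. 188 (2012), 197--252.

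\bibitem{Zha21} W.~Zhang. \emph{Weil representation and arithmetic fundamental lemma}. Ann. of Math. 193 (2021), 863--978.

\bibitem{ZZha} Z.~Zhang. \emph{Maximal parahoric arithmetic transfers, resolutions and modularity}. arXiv:2112.11994.

\bibitem{Zhu} X.~Zhu. \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}. Ann. of Math. 185 (2017), 403--492.

\end{thebibliography}
\end{document}
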